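\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{con}[thm]{Convention}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\cross}{\Diamond}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\Soc}{\operatorname{Soc}}
\newcommand{\Defn}[1]{\textbf{#1}}

\title[Centrally symmetric manifolds and anisotropy]{Centrally symmetric manifolds and face rings: Sparla's conjecture and Parseval--Rayleigh identities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study triangulated manifolds that are subcomplexes of a cross-polytope, and in particular centrally symmetric ones.

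\vspace*{2mm}
Starting from a Parseval--Rayleigh identity in characteristic two, we show that the homology of such a manifold forces a definite share of relations in its face ring, taken modulo a system of parameters and a Lefschetz element.

\vspace*{2mm}
As a consequence we prove the inequality conjectured by Sparla for the Euler characteristic and determine its cases of equality. We also obtain the upper bound theorem for centrally symmetric manifolds with any number of vertices, and a sharp bound on all of their Betti numbers.
\end{abstract}

\maketitle

\section{Centrally symmetric manifolds and their face rings}

Let $\cross_m$ be the boundary complex of the $m$-dimensional cross-polytope. Its vertices are $\pm1,\dots,\pm m$, and its faces are the sets containing no antipodal pair. A simplicial complex is \Defn{centrally symmetric} if it has a simplicial involution that fixes no nonempty face. Such a complex on $2m$ vertices is a subcomplex of $\cross_m$, and this inclusion is the only trace of the symmetry that we will need.

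Throughout, $M\subseteq\cross_m$ is a \Defn{homology manifold} of dimension $d-1\ge1$: it is pure, and the link of each nonempty face $\sigma$ has the $\F_2$-homology of a sphere of dimension $d-1-|\sigma|$. Every triangulation of a closed manifold qualifies, whether or not it is connected or orientable. We write $f_i$ for the number of $i$-dimensional faces, $\chi$ for the Euler characteristic, and $\beta_i$ for the \emph{reduced} Betti numbers over $\F_2$.

The face numbers are best recorded by the polynomials
\[
h(t)=\sum_{s=0}^d f_{s-1}t^s(1-t)^{d-s}\qquad\text{and}\qquad g(t)=(1-t)h(t),
\]
with coefficients $h_j$ and $g_j$. The face ring of $M$ then has Hilbert series $g(t)/(1-t)^{d+1}$. Treating the face ring of $\cross_m$ in the same way leads to the numbers $b_j$ given by
\[
\sum_{j\ge0} b_jt^j\ =\ (1-t)^{d+1}\Big(\frac{1+t}{1-t}\Big)^m .
\]
If $M$ contains all faces of $\cross_m$ with at most $k$ vertices, then $g_j=b_j$ for all $j\le k$. One expects this to be the extreme case.

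For spheres, it is. Adin and Stanley proved (see \cite{Adin,NZ}) that no centrally symmetric $(d-1)$-sphere on $2m$ vertices has more faces than one containing all faces of $\cross_m$ with at most $\lfloor d/2\rfloor$ vertices. Such spheres exist for all $m\ge d$, by Jockusch \cite{Jockusch} for $d=4$ and by Novik and Zheng \cite{NZ} in general. We fix one and call it $N_{m,d}$.

For manifolds the face ring is no longer Cohen--Macaulay, and the question acquires a topological side. Klee's Dehn--Sommerville relations \cite{Klee} say that $h_{d-i}=h_i$ if $d$ is even, and that
\begin{equation}\label{eq:DS}
h_{d-i}-h_i\ =\ (-1)^i\binom di(\chi-2)\qquad\text{if } d=2r+1 .
\end{equation}
In the second case $g_{r+1}$ is a multiple of $\chi-2$, so a bound on $g_{r+1}$ is a bound on the Euler characteristic. Without symmetry, the corresponding bound is a conjecture of K\"uhnel \cite{Kuehnel}, proved by Novik and Swartz \cite{NS}. Its centrally symmetric counterpart is the following.

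\begin{conj}[Sparla \cite{Sparla}, see {\cite{KN}}]\label{conj}
A centrally symmetric combinatorial $2r$-manifold $M$ on $2m$ vertices satisfies
\begin{equation}\label{eq:sparla}
(-1)^r\binom{2r+1}{r+1}(\chi-2)\ \le\ 4^{r+1}\binom{\frac{m-1}{2}}{r+1},
\end{equation}
with equality if and only if $M$ contains the $r$-skeleton of $\cross_m$.
\end{conj}

The inequality was known for $r\le2$ \cite{Kuehnel2,Sparla}, and Novik \cite{Novik} proved the conjecture for manifolds with at least $6r+4$ vertices. Klee and Novik \cite{KN} then triangulated every product of two spheres $S^i\times S^{d-1-i}$ inside $\cross_{d+1}$. Their examples refute the equality statement for $m=2r+2$, and they left the inequality open. To our knowledge, it has remained open for manifolds with few vertices.

We prove the inequality in general, and show that the exceptions to the equality statement are, homologically, just the ones of Klee and Novik.

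\begin{thm}\label{thm:sparla}
Every homology manifold $M\subseteq\cross_m$ of dimension $2r\ge2$ satisfies \eqref{eq:sparla}. If $m\ne2r+2$, equality holds if and only if $M$ contains the $r$-skeleton of $\cross_m$. If $m=2r+2$, equality holds if and only if $M$ has the $\F_2$-Betti numbers of $S^i\times S^{2r-i}$ for some $i\equiv r\pmod 2$.
\end{thm}

This is the top case of a statement about all $g$-numbers, in either parity of the dimension.

\begin{con}
Necessarily $m\ge d$, and $m=d$ forces $M=\cross_d$, for which Theorem~\ref{thm:sparla} is clear. From now on, $m\ge d+1$.
\end{con}

\begin{thm}\label{thm:g}
We have $g_k\le b_k$ for all $1\le k\le\lfloor d/2\rfloor+1$. If $m\ge d+2$, then $g_k=b_k$ if and only if $M$ contains the $(k-1)$-skeleton of $\cross_m$.
\end{thm}

The theorem of Adin and Stanley therefore extends to manifolds. Novik \cite{Novik} obtained a version of this extension, again for manifolds with enough vertices.

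\begin{cor}\label{cor:ubt}
Let $1\le s\le d$. If $d$ is even, then $f_{s-1}(M)\le f_{s-1}(N_{m,d})$. If $d=2r+1$, then
\[
f_{s-1}(M)\ \le\ f_{s-1}(N_{m,d})+(-1)^r(\chi-2)\binom ds\binom{s-1}{r}.
\]
\end{cor}

Finally, the Euler characteristic can be replaced by the individual Betti numbers. Put
\[
c_j=\binom{d+1}{j}\qquad\text{and}\qquad\kappa_j=\frac{b_j}{c_j}\qquad(0\le j\le d+1).
\]

\begin{thm}\label{thm:betti}
We have
\[
\sum_{i=0}^{d/2-1}\frac{\beta_i}{\kappa_{i+1}}\le1\ \text{ if $d$ is even,}\qquad
\sum_{i=0}^{r-1}\frac{\beta_i}{\kappa_{i+1}}+\frac{\beta_r}{2\kappa_{r+1}}\le1\ \text{ if $d=2r+1$.}
\]
\end{thm}

For $m=d+1$ all $\kappa_j$ equal $1$, and every sphere product of Klee and Novik attains equality. Inequalities of this shape for triangulations without symmetry are due to Murai \cite{Murai}.

\subsection*{Idea and setup}
Novik \cite{Novik} and Novik and Swartz \cite{NS} divide the face ring by $d$ generic linear forms. They locate the homology of $M$ in the socle of the quotient, and let the socle force relations in higher degree. We follow this plan with $d+1$ forms.

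The extra form matters most when $m=d+1$, where the face ring of $\cross_m$ becomes Artinian with Hilbert function $c_j$. If each homology class of $M$ in dimension $j-1$ contributes $c_j$ socle elements in degree $j$, then a single class fills an entire degree. This is exactly what the examples of Klee and Novik require.

That so much socle survives the last form is a Lefschetz phenomenon. We obtain it from the key idea of Adiprasito, Papadakis and Petrotou \cite{APP25}: in characteristic two, the volume map satisfies a Parseval--Rayleigh identity, which expresses the volume of a square as a combination of squares with independent coefficients. We apply the identity in the links of $M$, and carry the outcome to $M$ by a duality between degrees $j$ and $d+1-j$. It is then combined with a growth estimate for ideals over the cross-polytope.

Section~\ref{sec:alg} collects the algebraic statements, and Section~\ref{sec:num} derives the results above from them. Section~\ref{sec:socle} reduces the socle bound to a vanishing theorem, which Section~\ref{sec:PR} obtains from the Parseval--Rayleigh identity. The growth estimate is proved in Section~\ref{sec:growth}. We end with singular complexes and some questions.

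\section{The algebraic statements, collected}\label{sec:alg}

Let $\K=\F_2(\theta_{i,v})$ be the field of rational functions in variables indexed by $1\le i\le d+1$ and the vertices $v$ of $\cross_m$. With $\theta_i=\sum_v\theta_{i,v}x_v$, the two rings of interest are
\[
B=\K[\cross_m]/(\theta_1,\dots,\theta_{d+1})\qquad\text{and}\qquad G=\K[M]/(\theta_1,\dots,\theta_{d+1}).
\]
The ring $\K[\cross_m]$ is a complete intersection of Krull dimension $m\ge d+1$. The generic forms $\theta_i$ are therefore a regular sequence on it, and $\dim B_j=b_j$. The ring $G$ is a quotient of $B$.

The first statement compares $G$ with the $g$-numbers. It can also be deduced from Schenzel's formula and \cite{NS}, and needs no Lefschetz property.

\begin{prp}\label{prp:dim}
For $1\le k\le d$,
\[
\dim G_k\ \ge\ g_k+c_k\sum_{i=0}^{k-2}(-1)^{k-i}\beta_i .
\]
\end{prp}

The alternating signs are the obstacle: $g_k$ may exceed $\dim G_k$. The excess is paid for by the socle, that is, by the elements annihilated by all variables.

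\begin{thm}\label{thm:socle}
For $1\le j\le d/2$, we have $\dim(\Soc G)_j\ge c_j\beta_{j-1}$.
\end{thm}

With $d$ forms, and $\binom dj$ in place of $c_j$, this is the theorem of Novik and Swartz \cite{NS}. The coefficient $c_j$ appears in the work of Murai and Nevo \cite{MN} on manifolds whose links have the weak Lefschetz property, and Theorem~\ref{thm:socle} is close to their results. We give a direct proof of the form that we need. Its input is the following.

\begin{thm}\label{thm:vanish}
If $2t\ge d+2$, then $G_t=0$.
\end{thm}

Theorem~\ref{thm:vanish} is not new: it follows from the generic Lefschetz theorem for spheres \cite{A18,PP,APP21,KX}. The Parseval--Rayleigh identity gives a proof short enough to include.

The last ingredient concerns the cross-polytope alone.

\begin{prp}\label{prp:growth}
For $0\le j\le d$ and every subspace $U\subseteq B_j$,
\[
\frac{\dim B_1U}{b_{j+1}}\ \ge\ \frac{\dim U}{b_j}.
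\]
Moreover, for every face $\sigma$ of $\cross_m$, the monomial $x_\sigma=\prod_{v\in\sigma}x_v$ is nonzero in $B$.
\end{prp}

\section{From the socle to the face numbers}\label{sec:num}

In this section we take the statements of Section~\ref{sec:alg} for granted.

\subsection{Two computations}

\begin{lem}\label{lem:kappa}
If $m=d+1$, then $\kappa_j=1$ for all $j$. If $m\ge d+2$, then $1=\kappa_0<\kappa_1<\dots<\kappa_{d+1}$.
\end{lem}

\begin{proof}
Write $\big(\frac{1+t}{1-t}\big)^{m-d-1}=\sum_i a_it^i$. Then $a_0=1$, $a_1=2(m-d-1)$, all $a_i$ are nonnegative, and $\kappa_j=\sum_{i\le j}a_i\,c_{j-i}/c_j$. For $i\le j$ we have
\[
\frac{c_{j-i}}{c_j}=\prod_{l=0}^{i-1}\frac{j-l}{d+2-j+l}.
\]
This is nondecreasing in $j$, and strictly increasing for $i=1$.
\end{proof}

\begin{lem}\label{lem:top}
If $d=2r+1$, then the left side of \eqref{eq:sparla} equals $g_{r+1}$ and the right side equals $b_{r+1}$.
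\end{lem}

\begin{proof}
The first claim is \eqref{eq:DS} for $i=r$. For the second, $b_{r+1}$ is the coefficient of $t^{r+1}$ in $(1+t)^m(1-t)^{2r+2-m}$. As a function of $m$, it is a polynomial of degree $r+1$ with leading coefficient $2^{r+1}/(r+1)!$. For $m=1,3,\dots,2r+1$ the product is an antipalindromic polynomial of degree $2r+2$, so its middle coefficient vanishes. The right side of \eqref{eq:sparla} has the same degree, leading coefficient and roots.
\end{proof}

\subsection{The main inequality}

Each homology class uses up a share of $B$, and the shares add up.

\begin{prp}\label{prp:main}
For $1\le k\le\lfloor d/2\rfloor+1$,
\[
\frac{\dim G_k}{b_k}+\sum_{i=0}^{k-2}\frac{\beta_i}{\kappa_{i+1}}\ \le\ 1 .
\]
\end{prp}

\begin{proof}
Let $J$ be the kernel of $B\to G$, and put $\delta_j=\dim J_j/b_j$. For $1\le j\le d/2$, let $U\subseteq B_j$ be the preimage of $(\Soc G)_j$. Then $B_1U\subseteq J_{j+1}$, and Theorem~\ref{thm:socle} gives $\dim U\ge\dim J_j+c_j\beta_{j-1}$. By Proposition~\ref{prp:growth},
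\[
\delta_{j+1}\ \ge\ \delta_j+\frac{\beta_{j-1}}{\kappa_j}.
\]
Sum over $1\le j\le k-1$, and use $\delta_1\ge0$ and $\delta_k=1-\dim G_k/b_k$.
\end{proof}

\subsection{Consequences}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:g}}]
Propositions~\ref{prp:dim} and~\ref{prp:main} combine to
\[
b_k-g_k\ \ge\ c_k\sum_{i=0}^{k-2}\Big(\frac{\kappa_k}{\kappa_{i+1}}+(-1)^{k-i}\Big)\beta_i .
\]
Every bracket is nonnegative by Lemma~\ref{lem:kappa}, so $g_k\le b_k$.

Now let $m\ge d+2$ and $g_k=b_k$. The brackets are then positive, so $\beta_i=0$ for $i\le k-2$. Proposition~\ref{prp:dim} gives $\dim G_k\ge g_k=b_k$, and hence $B_k\to G_k$ is injective. By the second part of Proposition~\ref{prp:growth}, $x_\sigma\ne0$ in $G$ for every face $\sigma$ of $\cross_m$ with $k$ vertices. All these faces thus belong to $M$. The converse was noted in the introduction.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:betti}}]
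For even $d$, take $k=d/2+1$ in Proposition~\ref{prp:main} and drop the first term. For $d=2r+1$, Poincar\'e duality over $\F_2$ gives
\begin{equation}\label{eq:chi}
(-1)^r(\chi-2)\ =\ \beta_r+2\sum_{i=0}^{r-1}(-1)^{r-i}\beta_i .
\end{equation}
By Lemma~\ref{lem:top}, $g_{r+1}$ is $c_{r+1}/2$ times this number. In Proposition~\ref{prp:dim} for $k=r+1$ the alternating sums therefore cancel, leaving $\dim G_{r+1}\ge c_{r+1}\beta_r/2$. Insert this into Proposition~\ref{prp:main}.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:sparla}}]
By Lemma~\ref{lem:top}, the inequality is the case $k=r+1$ of Theorem~\ref{thm:g}, and so is the equality statement for $m\ge2r+3$.

Let $m=2r+2$. Then $b_{r+1}=c_{r+1}$, so equality means that \eqref{eq:chi} equals $2$. Theorem~\ref{thm:betti} reads $\sum_{i<r}\beta_i+\beta_r/2\le1$, which leaves two cases. If $\beta_i=0$ for all $i<r$, then equality means $\beta_r=2$. Otherwise $\beta_i=1$ for one $i<r$, the other numbers among $\beta_0,\dots,\beta_r$ vanish, and equality means $i\equiv r\pmod2$. The remaining Betti numbers are determined by duality.
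\end{proof}

\begin{proof}[\textbf{Proof of Corollary~\ref{cor:ubt}}]
For $i\le d/2$, Theorem~\ref{thm:g} gives $h_i(M)\le b_0+\dots+b_i=h_i(N_{m,d})$. In $f_{s-1}=\sum_i\binom{d-i}{d-s}h_i$, use the Dehn--Sommerville relations to eliminate the $h_i$ with $i>d/2$. What remains is a nonnegative combination of $h_0,\dots,h_{\lfloor d/2\rfloor}$ that is the same for $M$ and $N_{m,d}$. For $d=2r+1$ there is in addition the term
\[
(\chi-2)\sum_{i=0}^r(-1)^i\binom di\binom i{d-s}\ =\ (-1)^r(\chi-2)\binom ds\binom{s-1}{r}.
\]
The last equality follows from $\binom di\binom i{d-s}=\binom ds\binom{s}{i-d+s}$ and the formula for partial alternating sums of binomial coefficients.
\end{proof}

\section{From vanishing to the socle}\label{sec:socle}

We now prove Proposition~\ref{prp:dim}, and deduce Theorem~\ref{thm:socle} from Theorem~\ref{thm:vanish}. The characteristic is two, so no signs or orientations are needed.

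\subsection{Stresses: a reminder}

Let $\Delta$ be a simplicial complex and $W$ a finite-dimensional vector space over a field $\LL$ of characteristic two. Give each vertex $v$ a vector $p_v\in W$, so that $p_\sigma=\bigwedge_{v\in\sigma}p_v$ is nonzero for every face $\sigma$. Each $\varphi\in W^*$ defines a linear form $\theta_\varphi=\sum_v\varphi(p_v)x_v$. Let $G(\Delta,p)$ be the quotient of $\LL[\Delta]$ by all these forms.

A \Defn{stress of degree $j$} is a function $w$ on the faces with $j$ vertices such that
\[
\sum_{v\in\lk\rho}w(\rho\cup v)\,p_\rho\wedge p_v=0\qquad\text{for all faces $\rho$ with } |\rho|=j-1 .
\]
The next lemma is standard; see \cite{Lee,TWW}.

\begin{lem}\label{lem:stress}
Evaluation on the monomials $x_\sigma$ identifies $G(\Delta,p)_j^*$ with the space of stresses of degree $j$.
\end{lem}

\begin{proof}
Filter the Koszul complex $\LL[\Delta]\otimes\bigwedge W^*$ by the size of the support of the monomials. The graded piece belonging to a face $\sigma$ is the Koszul complex of $x_\sigma\LL[x_v:v\in\sigma]$. On this piece $W^*$ surjects onto the linear forms. Its kernel $\sigma^\perp$ consists of the $\varphi$ that vanish on all $p_v$ with $v\in\sigma$. The homology of the piece in homological degree $i$ is therefore $x_\sigma\otimes\bigwedge^i\sigma^\perp$, and it has internal degree $|\sigma|+i$.

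In internal degree $j$, the first page of the spectral sequence thus lies on a single line. Hence $G(\Delta,p)_j$ is the cokernel of
\[
\bigoplus_{|\rho|=j-1}x_\rho\otimes\rho^\perp\longrightarrow\bigoplus_{|\sigma|=j}\LL x_\sigma,\qquad
x_\rho\otimes\varphi\longmapsto\sum_{v\in\lk\rho}\varphi(p_v)x_{\rho\cup v}.
\]
A function $w$ vanishes on the image exactly when each $\sum_v w(\rho\cup v)p_v$ lies in the span of the vectors of $\rho$. This is the stress condition.
\end{proof}

We apply this to $M$, with $W=\K^{d+1}$ and $p_v=(\theta_{1,v},\dots,\theta_{d+1,v})$, so that $G(M,p)=G$. Write $\Lambda^j=\bigwedge^jW$, a space of dimension $c_j$.

Let $C$ be the augmented chain complex of $M$ over $\K$, graded by the \emph{number of vertices}, so that $\dim H_s(C)=\beta_{s-1}$. Inside $C\otimes\Lambda^j$ sits the skeletal complex $E^j$ of Tay, White and Whiteley \cite{TWW}, with
\[
E^j_s=\bigoplus_{|\sigma|=s}\sigma\otimes\big(p_\sigma\wedge\Lambda^{j-s}\big).
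\]
It vanishes for $s>j$, and its top cycles are the chains $\sum_\sigma w(\sigma)\,\sigma\otimes p_\sigma$ with $w$ a stress. Since $\dim E^j_s=f_{s-1}\binom{d+1-s}{j-s}$, we obtain
\begin{equation}\label{eq:E}
H_j(E^j)\cong G_j^*\qquad\text{and}\qquad\sum_{s=0}^j(-1)^{j-s}\dim H_s(E^j)=g_j .
\end{equation}

\subsection{Duality}

Let $Q^j=(C\otimes\Lambda^j)/E^j$. This quotient is governed by the complementary degree.

\begin{lem}\label{lem:dual}
Let $1\le j\le d$ and $t=d+1-j$. Then $H_s(Q^j)=0$ for $s<j$. If $j\le d-1$, then $H_j(Q^j)\cong G_t$.
\end{lem}

\begin{proof}
Use the perfect pairing $\Lambda^j\times\Lambda^t\to\Lambda^{d+1}$. The dual of the summand of $Q^j$ at a face $\sigma$ is
\[
I_\sigma\ =\ \{a\in\Lambda^t: a\wedge p_\sigma=0\}\ =\ \sum_{v\in\sigma}p_v\wedge\Lambda^{t-1}.
\]
This holds also for $|\sigma|>j$, where $I_\sigma=\Lambda^t$. The coboundary of $(Q^j)^*$ is given by the inclusions $I_\sigma\subseteq I_{\sigma'}$ for $\sigma\subset\sigma'$.

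Each $I_\sigma$ has the resolution
\[
\cdots\longrightarrow\bigoplus_{\tau\subseteq\sigma,\ |\tau|=2}p_\tau\wedge\Lambda^{t-2}\longrightarrow\bigoplus_{\tau\subseteq\sigma,\ |\tau|=1}p_\tau\wedge\Lambda^{t-1}\longrightarrow I_\sigma\longrightarrow0 .
\]
To see that it is exact, extend the vectors of $\sigma$ to a basis of $W$ and split the complex according to the basis monomials of $\Lambda^t$. A monomial involving no vector of $\sigma$ does not occur. Any other monomial contributes the augmented chain complex of a nonempty simplex.

Therefore $(Q^j)^*$ has the same cohomology as the total complex of
\[
D^{s,a}=\bigoplus_{\substack{\emptyset\ne\tau\subseteq\sigma\in M\\ |\sigma|=s,\ |\tau|=a}}p_\tau\wedge\Lambda^{t-a},
\]
where $D^{s,a}$ is placed in degree $s-a+1$.

Now take cohomology in the direction of $\sigma$ first. For fixed $\tau$, the faces $\sigma\supseteq\tau$ form the augmented cochain complex of $\lk\tau$. Its cohomology is one-dimensional and lies in degree $s=d$. Each ridge of $M$ lies in exactly two facets, so summing the coefficients of the facets identifies this cohomology with $\K$. These identifications are compatible with shrinking $\tau$.

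What remains is the complex $E^t/E^t_0$, with $E^t_a$ placed in degree $d+1-a$. Hence
\[
H_s(Q^j)^*\ \cong\ H_{d+1-s}(E^t/E^t_0).
\]
For $s<j$ we have $d+1-s>t$, and the right side vanishes. For $s=j$ and $t\ge2$ it equals $H_t(E^t)\cong G_t^*$.
\end{proof}

\subsection{Returning to the ring}

Both proofs below use the exact sequence
\begin{equation}\label{eq:les}
H_{s+1}(Q^j)\longrightarrow H_s(E^j)\xrightarrow{\ \pi_s\ }H_s(C)\otimes\Lambda^j\longrightarrow H_s(Q^j).
\end{equation}

\begin{proof}[\textbf{Proof of Proposition~\ref{prp:dim}}]
Take $j=k$. By Lemma~\ref{lem:dual}, the map $\pi_s$ is bijective for $s\le k-2$ and surjective for $s=k-1$. So $\dim H_s(E^k)\ge c_k\beta_{s-1}$ for $s\le k-1$, with equality for $s\le k-2$. By \eqref{eq:E},
\[
\dim G_k\ =\ g_k+\dim H_{k-1}(E^k)-\dim H_{k-2}(E^k)+\cdots,
\]
and the claim follows because $\beta_{-1}=0$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:socle}}]
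Since $j\le d/2$, the degree $t=d+1-j$ satisfies $2t\ge d+2$. Theorem~\ref{thm:vanish} and Lemma~\ref{lem:dual} give $H_j(Q^j)=0$. By \eqref{eq:les}, the map
\[
\pi_j\colon G_j^*\longrightarrow H_j(C)\otimes\Lambda^j
\]
is onto a space of dimension $c_j\beta_{j-1}$.

For a vertex $v$ of $M$ and $w\in G_{j+1}^*$, consider the functional $y\mapsto w(x_vy)$ on $G_j$. It vanishes on $x_\sigma$ unless $\sigma\cup v$ is a face. The corresponding cycle is thus supported on the star of $v$. The star is a cone, so $\pi_j$ sends this functional to zero.

The span of all these functionals therefore has codimension at least $c_j\beta_{j-1}$ in $G_j^*$. Its annihilator in $G_j$ is $(\Soc G)_j$.
\end{proof}

\section{The Parseval--Rayleigh identity and anisotropy in the links}\label{sec:PR}

It remains to prove Theorem~\ref{thm:vanish} and Proposition~\ref{prp:growth}. This section deals with the former, by the method of \cite{APP25}.

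\subsection{The identity}

Let $u\ge1$ and $e=2u-1$. Let $\Sigma$ be a homology manifold of dimension $e-1$ with the $\F_2$-homology of a sphere (two points if $u=1$), and let $V$ be its vertex set. Work over $\LL=\F_2(\theta_{i,v}:1\le i\le2u,\ v\in V)$, and put
\[
A=\LL[\Sigma]/(\theta_1,\dots,\theta_e),\qquad\ell=\theta_{2u}.
\]
The ring $\LL[\Sigma]$ is Gorenstein \cite[Section II.5]{Stanley}. Thus there is an isomorphism $\vol\colon A_e\to\LL$, and the pairings $A_i\times A_{e-i}\to A_e$ are perfect.

For a sequence $\gamma=(\gamma_1,\dots,\gamma_n)$ of vertices, write $x_\gamma=\prod_ix_{\gamma_i}$ and $\theta^\gamma=\prod_i\theta_{i,\gamma_i}$. For a monomial $\mu$ of the polynomial ring, let $\sqrt\mu$ be the monomial with square $\mu$ if there is one, and $0$ otherwise.

\begin{lem}[Parseval--Rayleigh identity, cf.\ \cite{APP25}]\label{lem:PR}
There is a scalar $\lambda\in\LL$ such that every monomial $\mu$ of degree $e$ satisfies
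\[
\lambda\vol(\mu)\ =\ \sum_{\gamma\in V^e}\theta^\gamma\,\vol\big(\sqrt{\mu x_\gamma}\big)^2 .
\]
\end{lem}

\begin{proof}
Extend the right side linearly to a functional $\Psi$ on the polynomials of degree $e$. Since $A_e$ is one-dimensional, it suffices to show that $\Psi$ descends to $A_e$.

If the support of $\mu$ is not a face, then every $\sqrt{\mu x_\gamma}$ vanishes in $A$, so $\Psi(\mu)=0$. Next, let $\nu$ be a monomial of degree $e-1$ and let $i\le e$. Then
\[
\Psi(\theta_i\nu)=\sum_{v\in V}\sum_{\gamma\in V^e}\theta_{i,v}\,\theta^\gamma\,\vol\big(\sqrt{\nu x_vx_\gamma}\big)^2 .
\]
Exchanging $v$ and $\gamma_i$ preserves each summand, so the terms with $v\ne\gamma_i$ cancel in pairs. Group the other terms by the entries $\gamma_l$ with $l\ne i$, and let $\nu'=\nu\prod_{l\ne i}x_{\gamma_l}$. Each group is a multiple of
\[
\sum_v\theta_{i,v}^2\,\vol\big(x_v\sqrt{\nu'}\big)^2\ =\ \vol\big(\theta_i\sqrt{\nu'}\big)^2\ =\ 0.\qedhere
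\]
\end{proof}

\subsection{Anisotropy}

\begin{prp}\label{prp:ani}
If $y\in A_{u-1}$ is nonzero, then $\ell y^2\ne0$. Consequently $(A/\ell A)_u=0$.
\end{prp}

\begin{proof}
Write $y=\sum_\mu y_\mu\mu$ as a combination of monomials, so that $\ell y^2=\sum_{v,\mu}\theta_{2u,v}\,y_\mu^2\,x_v\mu^2$. Apply Lemma~\ref{lem:PR} to each monomial $x_v\mu^2$, and append $v$ to $\gamma$ as its last entry. Since squaring is additive,
\[
\lambda\vol(\ell y^2)\ =\ \sum_{\gamma\in V^{2u}}\theta^\gamma\,\vol\big(y\sqrt{x_\gamma}\big)^2 .
\]
The $\theta^\gamma$ are distinct squarefree monomials in the variables generating $\LL$. They are therefore linearly independent over the subfield of squares.

If $\ell y^2=0$, it follows that $\vol(y\sqrt{x_\gamma})=0$ for all $\gamma$. Every monomial of degree $u$ is of the form $\sqrt{x_\gamma}$, so $y=0$ by duality.

In particular, multiplication by $\ell$ is injective on $A_{u-1}$. Since $\dim A_{u-1}=\dim A_u$, it is onto $A_u$.
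\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:vanish}}]
Suppose that $G_t\ne0$. By Lemma~\ref{lem:stress} there are a stress $w$ of degree $t$ and a face $\sigma$ with $w(\sigma)\ne0$. In particular $t\le d$.

Put $u=d+1-t\ge1$. Choose $\rho\subset\sigma$ with $t-u=2t-d-1\ge1$ vertices. Then $\Sigma=\lk\rho$ is a homology sphere of dimension $2u-2$. Let $\bar p_v$ be the image of $p_v$ in the quotient of $W$ by the span of the vectors of $\rho$. This quotient has dimension $2u$, and $\tau\mapsto w(\rho\cup\tau)$ is a nonzero stress of degree $u$ on $(\Sigma,\bar p)$.

Take coordinates on the quotient that are defined over the field generated by the entries of the vectors of $\rho$. The coordinates of the $\bar p_v$, for $v\in\Sigma$, are then algebraically independent. Hence $G(\Sigma,\bar p)$ arises from $A/\ell A$ by extension of scalars. By Proposition~\ref{prp:ani} it vanishes in degree $u$, which contradicts Lemma~\ref{lem:stress}.
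\end{proof}

\section{Growth of ideals over the cross-polytope}\label{sec:growth}

The proof of Proposition~\ref{prp:growth} degenerates $B$ to a monomial algebra, where the question becomes one about posets.

A finite graded poset with ranks $P_0,P_1,\dots$ is \Defn{normal} if, for every $X\subseteq P_j$, the set $\nabla X$ of elements covering an element of $X$ satisfies
\[
|\nabla X|/|P_{j+1}|\ \ge\ |X|/|P_j| .
\]
We use the theorem of Harper \cite{Harper} and Hsieh and Kleitman \cite{HK}: a product of normal posets with log-concave rank numbers is normal and has log-concave rank numbers.

\begin{proof}[\textbf{Proof of Proposition~\ref{prp:growth}}]
Consider the special forms $\theta_i^0=x_i+x_{-i}$ for $1\le i\le d+1$. Their coefficients are a point of the affine space with coordinates $\theta_{i,v}$. The order of vanishing at this point is a discrete valuation on $\K$. Let $\mathcal O$ be its valuation ring and $\Bbbk$ its residue field.

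The algebra $\mathcal B=\mathcal O[\cross_m]/(\theta_1,\dots,\theta_{d+1})$ has generic fibre $B$ and special fibre
\[
B^0\ \cong\ \bigotimes_{i=1}^{d+1}\Bbbk[x_i]/(x_i^2)\ \otimes\bigotimes_{i=d+2}^{m}\Bbbk[x_i,x_{-i}]/(x_ix_{-i}).
\]
Both fibres have dimension $b_j$ in degree $j$, so each $\mathcal B_j$ is a free $\mathcal O$-module. For a face $\sigma$, the image of $x_\sigma$ in $B^0$ is a nonzero monomial. Hence $x_\sigma\ne0$ in $B$, which is the second claim.

For the first claim, $U\cap\mathcal B_j$ is a direct summand of $\mathcal B_j$. It reduces to a subspace $U^0\subseteq B^0_j$ of the same dimension as $U$. The rank of a matrix cannot increase under reduction, so $\dim B_1U\ge\dim B^0_1U^0$.

Fix a monomial order, and let $X$ be the set of leading monomials of the elements of $U^0$. Then $|X|=\dim U$. Suppose that $\mu$ is the leading monomial of $y\in U^0$, and that $x$ is a variable with $x\mu\ne0$ in $B^0$. Then $x\mu$ is the leading monomial of $xy$. Thus $\dim B_1^0U^0\ge|\nabla X|$, where $\nabla$ refers to the divisibility poset of the nonzero monomials of $B^0$.

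In ranks up to $j+1$, this poset agrees with a product of two kinds of factors. There are $d+1$ chains with two elements. There are also $m-d-1$ copies of the poset of nonzero monomials of degree at most $j+1$ in $\Bbbk[x,y]/(xy)$. The latter consists of two chains joined at the bottom, so it is normal, and its rank numbers $1,2,\dots,2$ are log-concave. The product is therefore normal, and $|\nabla X|/b_{j+1}\ge|X|/b_j$.
\end{proof}

This completes the proofs of all statements in the introduction.

\section{Beyond manifolds}

In odd dimension, the upper bound theorem tolerates singular vertices. The argument is the one Hersh and Novik \cite{HN} gave for complexes without symmetry.

\begin{cor}
Let $d=2r+2\ge4$ and $m\ge d+1$. Let $X\subseteq\cross_m$ be a complex in which every vertex link $L$ is a homology manifold of dimension $2r$ with $(-1)^r(\chi(L)-2)\le0$. Then $f_i(X)\le f_i(N_{m,d})$ for all $i$.
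\end{cor}

\begin{proof}
The case $i=0$ is clear. Each vertex link of $X$ lies in a copy of $\cross_{m-1}$. For $s\ge2$, Corollary~\ref{cor:ubt} therefore gives
\[
s\,f_{s-1}(X)\ =\ \sum_vf_{s-2}(\lk v)\ \le\ 2m\,f_{s-2}(N_{m-1,d-1}).
\]
The vertex links of $N_{m,d}$ are homology spheres containing all faces of $\cross_{m-1}$ with at most $r$ vertices. They have the same face numbers as $N_{m-1,d-1}$, so the right side equals $s\,f_{s-1}(N_{m,d})$.
\end{proof}

\section{Outlook and some questions}

Characteristic two is essential in Section~\ref{sec:PR}. This costs nothing for the Euler characteristic and the face numbers of a triangulated manifold. Theorem~\ref{thm:betti} also holds for its rational Betti numbers, since these are bounded by the ones over $\F_2$. The method does not see odd torsion, however. Does Theorem~\ref{thm:betti} remain true for the Betti numbers over $\F_p$?

Theorem~\ref{thm:betti} is sharp for $m=d+1$. For larger $m$ we have not constructed manifolds attaining it. For which $m$ and $i<(d-1)/2$ is there a centrally symmetric manifold with $\beta_i=\kappa_{i+1}$?

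Finally, the Parseval--Rayleigh identity is available for any cycle modulo two, whereas Lemma~\ref{lem:dual} needs spherical links. We do not know whether Corollary~\ref{cor:ubt} extends to all Eulerian subcomplexes of $\cross_m$.

\end{document}
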